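\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{{\mathbb{G}_{\mathrm{m}}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tcN}{{\widetilde{\mathcal{N}}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hB}{\hat{B}}
\newcommand{\PCoh}{\mathsf{PCoh}^{\Gm}(\cN)}
\newcommand{\DbCoh}{D^{\mathrm{b}}\mathsf{Coh}^{\hG}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
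\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Short calculations with perverse-coherent sheaves]{Short calculations with graded\\ perverse-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Achar and Hardesty about graded perverse-coherent sheaves on the nilpotent cone. The first identifies the grading shift in the Lusztig--Vogan bijection, for a reductive group in good characteristic. We obtain it by comparing two weights in a single fiber. The second describes all simple objects for $PGL_3$ in characteristic different from $2$ and $3$. We obtain it by truncating a direct image from the minimal orbit.
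\end{abstract}

\maketitle

\section{Introduction}

Let $\cN$ be the nilpotent cone of a reductive group $G$ in good characteristic. Up to grading shift, the simple $(G\times\Gm)$-equivariant perverse-coherent sheaves on $\cN$ can be listed in two ways \cite{bez,achar-good}. One list consists of objects $\fC_\lambda$ attached to dominant weights. The other consists of objects $\IC(C,V)$ attached to a nilpotent orbit and an irreducible representation of its stabilizer. Achar and Hardesty \cite{ah} proved two main theorems about these objects. This paper gives a simpler proof of each, under the original hypotheses. The two proofs are independent.

The first theorem \cite[Theorem~4.5]{ah}, predicted in characteristic $0$ by Ostrik \cite{ostrik}, says that the two lists differ by the grading shift $\la\frac12\codim C\ra$. It is Theorem~\ref{thm:lv} below. We keep the central idea of \cite{ah}, which is to compare Serre--Grothendieck duality with a Chevalley automorphism of $G$. In \cite{ah}, the comparison requires constructing a compatible automorphism of each stabilizer and following it through the construction of the $\IC$ functor. It also uses an identity for the graded dimensions of centralizers, and the Gorenstein property of $\cN$. None of these is needed here. The grading shift is a weight in one fiber of a vector bundle, and this weight is unchanged by automorphisms of $G$ because it depends on no choices. The effect of duality on it is given by the determinant of a symplectic form.

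The second theorem \cite[Theorem~7.5]{ah}, which is the one designated there as the main result, computes the cohomology sheaves of every simple object for $G=PGL_3$. It is Theorem~\ref{thm:main} below. The essential case is the orbit $C$ of dimension $4$. The proof in \cite{ah} resolves $\ol{C}$, computes duality on the resolution, and checks that a truncated direct image is perverse and has no subobject or quotient at the origin. This treats half of the line bundles on $C$, and the other half are reached using the proof of the first theorem. We start instead from the simple object, whose existence is known. Simplicity forces it to be a truncation of the direct image from $C$ itself. Since $C$ is a $\Gm$-bundle over the flag variety, the answer can then be read off for all line bundles at once.

The ingredients of this second argument have the following precedents.
\begin{itemize}
\item The truncation formula (Proposition~\ref{prop:trunc}) is the coherent analogue of Deligne's formula \cite[Proposition~2.1.11]{bbd}. It is implicit in the construction of minimal extensions by Arinkin and Bezrukavnikov \cite[\S4]{ab}; see also \cite[Corollary~3.12]{ab}. We claim no novelty for the principle, but we include a direct proof.
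\item For the trivial bundle on any orbit, Bezrukavnikov \cite[Remark~11]{bez} identified the $\IC$ sheaf with a shift of the underived direct image.
\item Passing from the minimal orbit to a flag variety is the classical way to compute cohomology on a punctured cone. Over $\mathbb{C}$, Xu \cite{xu} has recently used it to study maximal Cohen--Macaulay sheaves on minimal orbit closures.
\end{itemize}

Sections~\ref{sec:orbits} and~\ref{sec:pcoh} fix conventions, which agree with those of \cite{ah}, and state the background we use. No result proved in \cite{ah} is assumed. The first theorem is proved in Section~\ref{sec:lv}, and the second in Sections~\ref{sec:origin} and~\ref{sec:pgl3}.

\section{Preliminaries on nilpotent orbits}\label{sec:orbits}

\subsection{Notation}

Let $G$ be a connected reductive group over an algebraically closed field $\bk$, with Lie algebra $\fg$. We make three assumptions: $G$ is the image under a separable isogeny of a reductive group with simply connected derived subgroup; the characteristic is good for $G$; and $\fg$ carries a nondegenerate $G$-invariant bilinear form $\beta$.

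Fix a maximal torus and a Borel subgroup $T\subset B$, the roots of $B$ being negative. Write $\bX\supset\bX^+$ for the weights and the dominant weights, $w_0$ for the longest element of the Weyl group, and $\fu\subset\fb$ for the Lie algebras of the unipotent radical of $B$ and of $B$. Put $N=\dim G/B$, so that $\dim\cN=2N$. Codimensions of orbits are taken in $\cN$.

The group $\hG=G\times\Gm$ acts on $\fg$ by $(g,z)\cdot y=z^{-2}\Ad(g)y$. All sheaves are $\hG$-equivariant. The \emph{degree} of a vector is its $\Gm$-weight, and $\la n\ra$ denotes tensor product with the character of $\Gm$ of weight $-n$. Since $\cN$ is affine, we identify sheaves on it with graded $\bk[\cN]$-modules carrying a compatible $G$-action.

\subsection{Associated cocharacters}\label{ss:cochar}

Let $C$ be a nilpotent orbit and let $x\in C$. A cocharacter $\phi:\Gm\to G$ is \emph{associated} to $x$ if $\Ad(\phi(z))x=z^2x$ and $\phi$ takes values in the derived group of a Levi subgroup in whose Lie algebra $x$ is distinguished. We need the following facts from \cite[\S\S2.2, 2.7, 2.9, 5.3, 5.10, 5.11]{jantzen-nilp}.
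\begin{enumerate}
\item[(N1)] We have $C\cong G/G^x\cong\hG/\hG^x$ and $T_xC=[\fg,x]$.
\item[(N2)] Cocharacters associated to $x$ exist, and any two are conjugate under $G^x$.
\item[(N3)] The group $G^x$ is the semidirect product of its unipotent radical and the reductive group $G^x_{\mathrm{red}}$ of elements of $G^x$ commuting with $\phi(\Gm)$.
\end{enumerate}

Put $\hat\phi(z)=(\phi(z),z)$. Then $\hG^x=\hat\phi(\Gm)\ltimes G^x$. By (N3), the irreducible representations of $\hG^x$ are those of $\Gm\times G^x_{\mathrm{red}}$. They therefore have the form $V\la n\ra$, where $V$ is an irreducible $G^x$-module on which $\hat\phi$ is made to act trivially. By (N1), we may identify them with the irreducible equivariant vector bundles on $C$.

For such a bundle $\cE$, let $\wt\cE$ be the weight of $\hat\phi$ on the fiber $\cE_x$. Thus $\wt(V\la n\ra)=-n$. By (N2), all pairs $(x,\phi)$ with $x\in C$ are conjugate under $G$, so
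\begin{equation}\label{eqn:indep}
\text{$\wt\cE$ does not depend on the choice of $(x,\phi)$.}
\end{equation}

\begin{lem}\label{lem:omega}
The canonical bundle of $C$ satisfies $\wt\omega_C=\dim C$.
\end{lem}

\begin{proof}
The alternating form $(u,v)\mapsto\beta(x,[u,v])=\beta([x,u],v)$ on $\fg$ has radical $\fg^x=\{u : [x,u]=0\}$. It therefore descends to a nondegenerate form on $\fg/\fg^x$, the Kirillov--Kostant form. The operator $\Ad(\phi(z))$ multiplies this form by $z^{-2}$, so the square of its determinant on $\fg/\fg^x$ is $z^{-2\dim C}$. The isomorphism $\fg/\fg^x\to T_xC$, $u\mapsto[u,x]$, carries $\Ad(\phi(z))$ to the action of $\hat\phi(z)$. Hence $\hat\phi$ has weight $-\dim C$ on $\det T_xC$, and weight $\dim C$ on its dual.
\end{proof}

\section{Perverse-coherent sheaves}\label{sec:pcoh}

\subsection{The simple objects}

Let $\pi:\tcN=G\times^B\fu\to\cN$ be the Springer resolution. For $\lambda\in\bX$, let $\cO_\tcN(\lambda)$ be the pullback of the line bundle on $G/B$ attached to $\lambda$, and put $A_\lambda=R\pi_*\cO_\tcN(\lambda)$. For $\lambda\in\bX^+$, put
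\[
\Delta_\lambda=A_{w_0\lambda}\la\delta_\lambda\ra,\qquad \nabla_\lambda=A_\lambda\la-\delta_\lambda\ra,
\]
where $\delta_\lambda$ is the least length of a Weyl group element taking $\lambda$ to $w_0\lambda$. The following foundational facts come from \cite{bez,achar-good,ab}; see \cite{achar-notes} for a survey. They define the objects that occur in the two theorems.
\begin{enumerate}
\item[(P1)] There is a $t$-structure on $\DbCoh(\cN)$ such that ${}^pD^{\le0}$ is generated under extensions by the $\Delta_\lambda\la n\ra[k]$ with $k\ge0$, and ${}^pD^{\ge0}$ by the $\nabla_\lambda\la n\ra[k]$ with $k\le0$. Its heart is denoted by $\PCoh$.
\item[(P2)] The heart contains $\Delta_\lambda$ and $\nabla_\lambda$, and $\dim\Hom(\Delta_\lambda,\nabla_\lambda)=1$. The image $\fC_\lambda$ of a nonzero map $\Delta_\lambda\to\nabla_\lambda$ is simple. The $\fC_\lambda\la n\ra$ form a complete irredundant list of simple objects.
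\item[(P3)] A second such list consists of objects $\IC(C,\cE)$, where $\cE$ is an irreducible equivariant vector bundle on an orbit $C$. The object $\IC(C,\cE)$ has support $\ol{C}$. On the open set $\cN\smallsetminus(\ol{C}\smallsetminus C)$, it is the direct image of $\cE[-\frac12\codim C]$ under the closed embedding of $C$.
\end{enumerate}
Matching the two lists and ignoring grading shifts gives the \emph{Lusztig--Vogan bijection} $\lambda\leftrightarrow(C,V)$. Below, $\cH^i$ and $\tau^{\le i}$ always refer to the standard $t$-structure.

\subsection{Duality}

For a $\hG$-variety $Y$, let $\omega_Y^\bullet$ be the $!$-pullback of $\bk$ from a point, and put
\[
\D=R\mathcal{H}om\bigl({-},\,\omega_Y^\bullet[-2N]\la2N\ra\bigr).
\]
By equivariant Grothendieck duality \cite{hartshorne,lh}, this is an involutive antiequivalence of $\DbCoh(Y)$. It commutes with proper direct image and with restriction to open subsets, and so it preserves supports. If $Y$ is smooth and $\cE$ is a vector bundle, then
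\begin{equation}\label{eqn:smooth}
\D\cE\cong\cE^\vee\otimes\omega_Y[\dim Y-2N]\la2N\ra.
\end{equation}

The canonical bundle of $\tcN$ is attached to $\det(\fg/\fb)^*\otimes\det\fu^*$. Here the two characters of $B$ cancel, while $\Gm$ acts trivially on $G/B$ and with weight $2$ on $\fu^*$. Thus $\omega_\tcN\cong\cO_\tcN\la-2N\ra$. Applying \eqref{eqn:smooth} on $\tcN$ and pushing forward, we get
\begin{equation}\label{eqn:dual}
\D A_\lambda\cong A_{-\lambda}.
\end{equation}
Up to grading shift, $\D$ therefore exchanges $\Delta_\lambda$ and $\nabla_{-w_0\lambda}$. By (P1), it preserves $\PCoh$, and hence permutes the simple objects.

\section{The graded Lusztig--Vogan bijection}\label{sec:lv}

Choose an automorphism $\theta$ of $G$ that preserves $T$ and $B$ and acts on $\bX$ by $-w_0$. (Take a Chevalley automorphism \cite[II.1.16]{jantzen} and compose it with conjugation by a representative of $w_0$.) It induces automorphisms of $\hG$, $\cN$ and $\tcN$, also denoted by $\theta$, which are compatible with the actions and with $\pi$. Pullback gives an autoequivalence $\theta^*$ of $\DbCoh(\cN)$ that commutes with $\la1\ra$.

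The next lemma is the symmetry used in \cite[\S4]{ah}.

\begin{lem}\label{lem:symmetry}
For every $\lambda\in\bX^+$, we have $\theta^*\fC_\lambda\cong\D\fC_\lambda$.
\end{lem}

\begin{proof}
Since $\theta^*\cO_\tcN(\mu)\cong\cO_\tcN(-w_0\mu)$, formula \eqref{eqn:dual} gives $\D\theta^*A_\mu\cong A_{w_0\mu}$ for all $\mu\in\bX$. The antiequivalence $\D\theta^*$ reverses grading shifts, so it exchanges $\Delta_\lambda$ and $\nabla_\lambda$. By (P1), it restricts to an antiequivalence of $\PCoh$. It takes a nonzero map $\Delta_\lambda\to\nabla_\lambda$ to another such map, so $\D\theta^*\fC_\lambda\cong\fC_\lambda$ by (P2).
\end{proof}

\begin{thm}\label{thm:lv}
If the Lusztig--Vogan bijection takes $\lambda\in\bX^+$ to $(C,V)$, then
\[
\fC_\lambda\cong\IC(C,V)\la\tfrac12\codim C\ra.
\]
\end{thm}

\begin{proof}
Write $\fC_\lambda=\IC(C,\cE)$ with $\cE=V\la n\ra$. Comparing supports in Lemma~\ref{lem:symmetry} shows that $\theta$ preserves $\ol{C}$, and hence $C$. Restrict the isomorphism of that lemma to $\cN\smallsetminus(\ol{C}\smallsetminus C)$. By (P3) and \eqref{eqn:smooth}, we obtain an isomorphism of bundles on $C$:
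\[
\theta^*\cE\cong\cE^\vee\otimes\omega_C\la2N\ra.
\]
We compare the weights of $\hat\phi$ in the fibers at $x$.

The fiber of the left side is $\cE_{\theta(x)}$, on which $z$ acts through $(\theta(\phi(z)),z)$. The definition of an associated cocharacter is invariant under automorphisms of $G$, so $\theta\circ\phi$ is associated to $\theta(x)$. By \eqref{eqn:indep}, the weight on the left is $\wt\cE=-n$. By Lemma~\ref{lem:omega}, the weight on the right is $n+\dim C-2N$. Therefore $2n=\codim C$.
\end{proof}

\begin{rmk}
The automorphism of $G^x$ constructed in \cite{ah} carries more information than this one weight, and it is used for other purposes in \cite{ah-silting}. Our point is only that Theorem~\ref{thm:lv} does not require it.
\end{rmk}

\section{Extension across the origin}\label{sec:origin}

Let $i:\{0\}\hookrightarrow\cN$ and $u:\cN\smallsetminus\{0\}\hookrightarrow\cN$ be the inclusions. The group $G$ is still arbitrary.

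\begin{prop}\label{prop:trunc}
Let $\cF$ be a simple object of $\PCoh$ whose support is not $\{0\}$. Then $\cF\cong\tau^{\le N-1}Ru_*u^*\cF$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eqn:top}
\cH^k(\cF)=0\qquad\text{for $k\ge N$.}
\end{equation}
The fibers of $\pi$ have dimension at most $N$, so each $A_\mu$ lies in degrees $\le N$. By (P1), so does $\cF$. Suppose that $M=\cH^N(\cF)$ is nonzero, and let $\fm\subset\bk[\cN]$ be the ideal of the origin. By the graded Nakayama lemma, $M/\fm M$ has an irreducible quotient $\hG$-module $L$. The composition
\[
\cF\to M[-N]\to i_*L[-N]=\IC(\{0\},L)
\]
is nonzero on $\cH^N$. It is thus a nonzero map between simple objects with different supports, which is impossible. This proves \eqref{eqn:top}.

The same argument applies to the simple object $\D\cF$. By local duality \cite[Theorem~V.6.2]{hartshorne}, the local cohomology $H^k_{\{0\}}(\cF)$ is the Matlis dual of the stalk at $0$ of $\cH^{-k}R\mathcal{H}om(\cF,\omega_\cN^\bullet)$. Apart from the grading, this last sheaf is $\cH^{2N-k}(\D\cF)$. Hence $H^k_{\{0\}}(\cF)=0$ for $k\le N$. The exact sequence
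\[
H^k_{\{0\}}(\cF)\to\cH^k(\cF)\to\cH^k(Ru_*u^*\cF)\to H^{k+1}_{\{0\}}(\cF)
\]
now shows that the adjunction map $\cF\to Ru_*u^*\cF$ is an isomorphism on $\cH^k$ for $k\le N-1$. Together with \eqref{eqn:top}, this proves the proposition.
\end{proof}

\begin{cor}\label{cor:minimal}
Let $C$ be a nonzero orbit with $\ol{C}=C\cup\{0\}$, let $c=\frac12\codim C$, and let $\cE$ be an irreducible equivariant vector bundle on $C$. Then
\[
\cH^{c+k}(\IC(C,\cE))\cong
\begin{cases}
H^k(C,\cE)&\text{if $0\le k<\frac12\dim C$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{proof}
By (P3), we have $Ru_*u^*\IC(C,\cE)\cong R\Gamma(C,\cE)[-c]$. Apply Proposition~\ref{prop:trunc}, noting that $N-c=\frac12\dim C$.
\end{proof}

\section{The simple objects for \texorpdfstring{$PGL_3$}{PGL3}}\label{sec:pgl3}

Now let $G=PGL_3$, in characteristic different from $2$ and $3$. Take $T$ diagonal and $B$ lower triangular. Weights are triples $\mu=(\mu_1,\mu_2,\mu_3)\in\Z^3$ with sum $0$, and the highest root is $\alpha_0=(1,0,-1)$. We write $H^k(\mu)=R^k\Ind_B^G\bk_\mu$.

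The orbits are labelled by the partitions $[1,1,1]$, $[2,1]$ and $[3]$. They have dimensions $0$, $4$ and $6$, and the corresponding groups $G^x_{\mathrm{red}}$ are $G$, $\Gm$ and $\{1\}$. For the orbit $C$ labelled by $[2,1]$, take $x$ to be the matrix unit $E_{31}$, and take $\phi(z)=\diag(z^{-1},1,z)$. Then $G^x$ is generated by the unipotent radical of $B$ and the elements $\diag(1,t,1)$. For $a\in\Z$, let $\bk_a$ be the character of $G^x$ that sends $\diag(1,t,1)$ to $t^a$.

\begin{lem}\label{lem:cone}
As a graded $G$-module,
\[
H^k(C,\bk_a\la1\ra)\cong\bigoplus_{\mu\in\bX,\ \mu_2=a}H^k(\mu),
\]
where the summand $H^k(\mu)$ has degree $\mu_1-\mu_3-1$.
\end{lem}

\begin{proof}
Put $\hB=B\times\Gm$, and write its characters as pairs $(\mu,m)\in\bX\times\Z$. The stabilizer $S=\hG^x$ is the kernel of the character $(-\alpha_0,-2)$ by which $\hB$ acts on the line $\bk x$. So $\hB/S\cong\Gm$. It follows that $\Ind_S^{\hB}$ is exact, and that it takes a character that extends to $\hB$ to the direct sum of all its extensions \cite[I.3.6, I.5.13]{jantzen}.

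The character $(\mu,m)$ has weight $\mu_2$ on $\diag(1,t,1)$ and weight $m-\mu_1+\mu_3$ on $\hat\phi$. It therefore extends $\bk_a\la1\ra$ exactly when $\mu_2=a$ and $m=\mu_1-\mu_3-1$. The lemma now follows from
\[
R\Gamma(C,\bk_a\la1\ra)\cong R\Ind_S^{\hG}\bk_a\la1\ra\cong R\Ind_{\hB}^{\hG}\Ind_S^{\hB}\bk_a\la1\ra.\qedhere
\]
\end{proof}

Put $\nu_a=(a,a,-2a)$ for $a\ge0$, and $\nu_a=(-2a,a,a)$ for $a\le0$. The following theorem lists all simple objects up to grading shift, normalized as in Theorem~\ref{thm:lv}.

\begin{thm}\label{thm:main}
Let $G=PGL_3$, in characteristic different from $2$ and $3$.
\begin{enumerate}
\item For each irreducible $G$-module $L$, we have $\IC([1,1,1],L)\la3\ra\cong i_*L[-3]\la3\ra$.
\item For $a\in\Z$, the cohomology sheaves of $\IC([2,1],\bk_a)\la1\ra$ vanish except for $\cH^1$ and $\cH^2$. As graded $G$-modules, these are
\[
\cH^1\cong\bigoplus_{r\ge0}H^0(\nu_a+r\alpha_0),
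\qquad
\cH^2\cong\bigoplus_{-3|a|\le r\le-2}H^1(\nu_a+r\alpha_0).
\]
In both sums, the term indexed by $r$ has degree $3|a|+2r-1$.
\item We have $\IC([3],\bk)\cong\cO_\cN$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is the case $C=\{0\}$ of (P3). For part (3), we have $R\pi_*\cO_\tcN\cong\cO_\cN$ by \cite[Theorem~5.3.2]{bk}. Thus $\Delta_0=\nabla_0\cong\cO_\cN$, and this object is simple by (P2). Its restriction to the regular orbit is the trivial bundle, so it is $\IC([3],\bk)$.

For part (2), apply Corollary~\ref{cor:minimal} with $c=1$ and $\dim C=4$. It gives $\cH^{k+1}\cong H^k(C,\bk_a\la1\ra)$ for $k=0,1$, and shows that there is no other cohomology. The weights occurring in Lemma~\ref{lem:cone} are $\mu=\nu_a+r\alpha_0$ for $r\in\Z$, and they occur in degree $\mu_1-\mu_3-1=3|a|+2r-1$.

It remains to discard the terms that lie outside the stated ranges. The pairings of $\mu$ with the two simple coroots are $r$ and $3|a|+r$, in some order. Since $H^0(\mu)=0$ unless $\mu$ is dominant \cite[II.2.6]{jantzen}, only $r\ge0$ contributes to $\cH^1$. By Kempf's vanishing theorem, a weight whose pairings with all simple coroots are $\ge-1$ has no higher cohomology \cite[II.4.5, II.5.4]{jantzen}. This gives $H^1(\mu)=0$ for $r\ge-1$. For $r\le-3|a|-1$, the same theorem applies to $-\mu-2\alpha_0$, and Serre duality on $G/B$ gives $H^1(\mu)\cong H^2(-\mu-2\alpha_0)^*=0$.
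\end{proof}

\begin{rmk}
For $a\ge0$, the weights $\nu_a$ and $\nu_{-a}$ are called $\lambda_a$ and $\lambda_a^\sigma$ in \cite{ah}, so part (2) gives both tables of \cite[Theorem~7.5]{ah}. In the arXiv version of those tables, the general column is headed $3a-3+2r$. This is a misprint for $3a-1+2r$, as the preceding columns for $r=0$ and $r=1$ show.
\end{rmk}

\end{document}
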